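\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of the zero-one law]{A short proof of the zero-one law
for Hausdorff dimensions of recurrent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R_n(x)$ be the time at which the first $n$ letters of a point $x$ of the
full shift first reappear, and let $\varphi$ be a positive non-decreasing
function. Kim and Li proved that the set on which $\log R_n(x)/\varphi(n)$ has
given lower and upper limits has Hausdorff dimension zero or one, and
determined which value occurs. We give a short self-contained proof of their
theorem. A letter-by-letter rule realizes, within a factor of two and on a set
of dimension one, any non-decreasing sequence of return times $r(n)\ge 2n$ with
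$r(n)/n\to\infty$. The sequence needed for the theorem is a maximum of three
terms.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $m\ge2$, and let $\sigma$ be the left shift on
$\Sigma=\{0,1,\dots,m-1\}^{\mathbb N}$. For $x\in\Sigma$ write
$x|_n=x_1\cdots x_n$, so that $x|_0$ is the empty word. Two points whose
longest common prefix has length $n$ are at distance $m^{-n}$. Thus a cylinder
of length $n$ has diameter $m^{-n}$, and $\Sigma$ has Hausdorff dimension
$\dim_{\rm H}\Sigma=1$. The first return times of $x$ are
$$R_n(x)=\inf\{j\ge1:\ \sigma^j(x)|_n=x|_n\},\qquad n\ge1,$$
where $\inf\emptyset=\infty$. They do not decrease with $n$. Restricting the
infimum to $j\ge n$ gives the variant $R'_n(x)$.

By a theorem of Ornstein and Weiss \cite{OW}, $\frac1n\log R'_n(x)$ tends to
the entropy almost everywhere for each ergodic measure. Feng and Wu \cite{FW}
showed that the lower and upper limits of this quantity can be prescribed
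arbitrarily on a set of dimension one; see \cite{LS,Olsen,SW} for other
dynamical systems. Peng \cite{Peng} obtained the same conclusion for
$\log R'_n(x)/\log n$, with limits in $[1,\infty]$.

Kim and Li \cite{KL} treated an arbitrary non-decreasing function
$\varphi:\mathbb N\to(0,\infty)$. Put
$$E^\varphi_{\alpha,\beta}=\left\{x\in\Sigma:\
\liminf_{n\to\infty}\frac{\log R_n(x)}{\varphi(n)}=\alpha,\
\limsup_{n\to\infty}\frac{\log R_n(x)}{\varphi(n)}=\beta\right\},$$
and let $\delta$ and $\gamma$ be the lower and upper limits of
$\varphi(n)/\log n$. Reading $1/0$ as $\infty$ and $1/\infty$ as $0$, we have
\begin{equation}\label{limits}
\frac1\gamma=\liminf_{n\to\infty}\frac{\log n}{\varphi(n)},\qquad
\frac1\delta=\limsup_{n\to\infty}\frac{\log n}{\varphi(n)}.
\end{equation}

\begin{theorem}[Kim and Li {\cite[Theorem 1.1]{KL}}]\label{main}
Let $0\le\alpha\le\beta\le\infty$. If $\alpha\ge1/\gamma$ and
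$\beta\ge1/\delta$, then $\dim_{\rm H}E^\varphi_{\alpha,\beta}=1$. In every
other case $\dim_{\rm H}E^\varphi_{\alpha,\beta}=0$.
\end{theorem}

The only earlier proof known to us is the one in \cite{KL}. Its
zero-dimensional part uses a dimension formula of Tan and Wang \cite{TW}. Its
one-dimensional part, which follows \cite{FW}, starts from a Cantor set in which
a marker $0^p$ occurs only as a prefix. It inserts copies of prefixes of lengths
$n_i$ at places $\ell_i$, and then lets $p\to\infty$. Most of the work lies in
choosing the coupled sequences $\{n_i\}$ and $\{\ell_i\}$, which takes two
further lemmas and six cases.

Our proof differs in two ways. First, we control the overlaps of the word with
itself while it is being written. One bound on these overlaps both excludes
early returns and shows that almost all letters remain free, so there are no
markers, no auxiliary Cantor sets and no limit in $p$. Second, the places are
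the powers of two, whatever $\varphi,\alpha,\beta$ may be, and the same prefix
may be copied many times. This realizes every non-decreasing sequence
$r(n)\ge2n$ with $r(n)/n\to\infty$ as a sequence of return times, up to a factor
of two (Lemma~\ref{realize}). No spacing condition is left to check, and one
formula for $r$ serves for all $\varphi$, all $\beta$ and all finite $\alpha$
(Lemma~\ref{rate}).

Several ingredients are borrowed. Causing a return by copying a prefix, and
ending it by changing the next letter, comes from \cite{FW,KL}. Return times of
order $n\log n$ are used for the borderline cases in \cite{KL}, as they are
here. The function $b$ below is the classical failure function of string
matching \cite{KMP}, and the covering in Proposition~\ref{short} is the standard
one behind upper bounds such as that of \cite{TW}.

\section{Proof of the main result}

We begin with dimension zero, which comes from counting periodic words.

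\begin{proposition}\label{short}
The set $Z=\{x\in\Sigma:\ \liminf_{n\to\infty}R_n(x)/n=0\}$ has Hausdorff
dimension zero.
\end{proposition}

\begin{proof}
Let $0<\varepsilon<1$. If $R_n(x)=j\le\varepsilon n$, then $x|_n$ has period
$j$ and is determined by the word $x|_j$. Hence
$\{x:R_n(x)\le\varepsilon n\}$ is covered by at most
$\sum_{j\le\varepsilon n}m^j\le2m^{\varepsilon n}$ cylinders of length $n$.
Each point of $Z$ lies in infinitely many of these sets, and
$\sum_n 2m^{\varepsilon n}(m^{-n})^{2\varepsilon}<\infty$. Therefore
$\dim_{\rm H}Z\le2\varepsilon$.
\end{proof}

\begin{proof}[Proof of the zero-dimensional part of Theorem~\ref{main}]
If some $x\in E^\varphi_{\alpha,\beta}$ lies outside $Z$, then
$\log R_n(x)\ge(1-o(1))\log n$. Dividing by $\varphi(n)$ and using
\eqref{limits}, we get $\alpha\ge1/\gamma$ and $\beta\ge1/\delta$. So
$E^\varphi_{\alpha,\beta}\subset Z$ whenever one of these inequalities fails.
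\end{proof}

For dimension one we need two lemmas. The first constructs points with given
return times and does not involve $\varphi$.

\begin{lemma}\label{realize}
Let $r:\mathbb N\to\mathbb R$ be non-decreasing, with $r(n)\ge2n$ for all $n$
and $r(n)/n\to\infty$. Then
$$A(r)=\{x\in\Sigma:\ r(n)/2<R_n(x)<2r(n)\ \text{ for all }n\ge1\}$$
has Hausdorff dimension one.
\end{lemma}

\begin{proof}
For $k\ge0$ let $n_k=\#\{n\ge1:r(n)\le2^k\}$, so that $r(n)\le2^k$ if and only
if $n\le n_k$. The sequence $\{n_k\}$ is non-decreasing, and the hypotheses on
$r$ give
$$n_k\le2^{k-1},\qquad n_k\to\infty,\qquad n_k=o(2^k).$$

Let $I_k=\{2^k+1,\dots,2^{k+1}\}$. We write a point $x$ from left to right,
applying the following rules at each position $t\in I_k$, $k\ge0$.
\begin{enumerate}
\item[(a)] If $x|_{t-1}$ ends with $x|_{n_k}$, put
$x_t=x_{n_k+1}+1\pmod m$.
\item[(b)] If it does not, and $t\le2^k+n_k$, put $x_t=x_{t-2^k}$.
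\end{enumerate}
At all other positions, including $t=1$, the letter is \emph{free}, that is,
arbitrary. Thus (b) copies the prefix $x|_{n_k}$, and (a) stops any copy of this
prefix from growing longer. Both rules use only letters already written, because
$n_k+1\le2^k<t$. When $n_k=0$, rule (a) applies throughout $I_k$. Let $K$ be the
closed set of all points obtained in this way. We show that $K\subset A(r)$ and
$\dim_{\rm H}K=1$.

\smallskip
\emph{Overlaps.} Fix $x\in K$. For $t\ge1$ let $b(t)$ be the largest
$\ell\in\{0,\dots,t-1\}$ such that $x|_t$ ends with $x|_\ell$. Then $b(1)=0$,
and we claim that
\begin{equation}\label{border}
b(t)\le n_k\qquad\text{for all }k\ge0\text{ and }t\in I_k.
\end{equation}
Suppose that $t\in I_k$ is the first position where this fails. Since $\{n_k\}$
is non-decreasing, $b(t-1)\le n_k$. Deleting the last letter of $x|_t$ shows
that $b(t)\le b(t-1)+1$, so $b(t)=n_k+1$. Then $x|_{t-1}$ ends with $x|_{n_k}$
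and $x_t=x_{n_k+1}$, which contradicts (a). This proves \eqref{border}. As
$n_k\le2^{k-1}$, it follows that
\begin{equation}\label{half}
b(t)<t/2\qquad\text{for all }t\ge1.
\end{equation}

\smallskip
\emph{Return times.} We have $R_{n_k+1}(x)>2^k$ for every $k$. Indeed, a return
of $x|_{n_k+1}$ at a time $j\le2^k$ would give $b(t)>n_k$ at
$t=j+n_k+1\le2^{k+1}$, contrary to \eqref{border} and the monotonicity of
$\{n_k\}$.

On the other hand, $R_{n_k}(x)\le2^k$ whenever $n_k\ge1$. If (a) applies at some
$t$ with $2^k<t\le2^k+n_k$, then $x|_{n_k}$ returns at time $t-1-n_k$, which
lies in $[1,2^k)$. Otherwise (b) applies at all these $t$, and $x|_{n_k}$
returns at time $2^k$.

Since $R_n(x)$ is non-decreasing in $n$, for all $n\ge1$ and $k\ge0$ we obtain
$$R_n(x)\le2^k\iff n\le n_k\iff r(n)\le2^k.$$
So $R_n(x)$ and $r(n)$ lie in the same interval $(2^k,2^{k+1}]$, and
$x\in A(r)$.

\smallskip
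\emph{Dimension.} Let $n_k\ge1$, and suppose that (a) applies at two positions
$t$ and $t+q$ of $I_k$, with $1\le q\le n_k$. The two copies of $x|_{n_k}$
overlap in $n_k-q$ letters, so $n_k-q\le b(n_k)<n_k/2$ by \eqref{half}. Hence
the positions of $I_k$ where (a) applies are more than $n_k/2$ apart. Rule (b)
applies at most $n_k$ times in $I_k$. The number of letters in $I_k$ that are
not free is therefore at most
$$1+\frac{2^{k+1}}{n_k}+n_k=o(2^k).$$
Only finitely many $k$ have $n_k=0$. Summing over all $k$ with $2^k<t$, we find
that $t-o(t)$ of the first $t$ letters are free, uniformly in $x\in K$.

Choose each free letter uniformly at random, independently of the letters before
it. This defines a Borel probability measure $\mu$ with $\mu(K)=1$. Whether a
letter is free depends only on the preceding letters, so every cylinder of
length $t$ has measure at most $m^{-t+o(t)}$. A set of diameter at most $m^{-t}$
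lies in one such cylinder. Thus for each $0<s<1$ there is $C>0$ such that every
$U\subset\Sigma$ has outer measure $\mu(U)\le C(\operatorname{diam}U)^s$. As in
the usual mass distribution principle, every countable cover $\{U_i\}$ of $K$
then satisfies $\sum_i(\operatorname{diam}U_i)^s\ge1/C$. Hence
$\dim_{\rm H}K\ge s$ for every $s<1$.
\end{proof}

The second lemma supplies $r$. We keep $\log r$ above $\alpha\varphi$, raise it
occasionally to $\beta\varphi$, and then wait for $\varphi$ to catch up.

\begin{lemma}\label{rate}
Let $0\le\alpha\le\beta\le\infty$, with $\alpha\ge1/\gamma$ and
$\beta\ge1/\delta$. There is a function $r$ satisfying the hypotheses of
Lemma~\ref{realize} such that
$$\liminf_{n\to\infty}\frac{\log r(n)}{\varphi(n)}=\alpha,\qquad
\limsup_{n\to\infty}\frac{\log r(n)}{\varphi(n)}=\beta.$$
\end{lemma}

\begin{proof}
Put $L(n)=\log\bigl(2n\log(n+2)\bigr)$. For any non-decreasing $f\ge L$, the
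function $r=e^f$ satisfies the hypotheses of Lemma~\ref{realize}. So it is
enough to find such an $f$ with $\liminf f/\varphi=\alpha$ and
$\limsup f/\varphi=\beta$. If $\alpha=\infty$, take $f(n)=L(n)+n\varphi(n)$.

Let $\alpha<\infty$. Then $\gamma>0$, so the non-decreasing function $\varphi$
tends to infinity. Since $L(n)/\log n\to1$, \eqref{limits} gives
\begin{equation}\label{L}
\liminf_{n\to\infty}\frac{L(n)}{\varphi(n)}\le\alpha,\qquad
\limsup_{n\to\infty}\frac{L(n)}{\varphi(n)}\le\beta.
\end{equation}
Put $\beta_i=\min\{\beta,i\}$. By the first inequality in \eqref{L}, and because
$\varphi\to\infty$, we can successively choose integers $0=N_1<N_2<\cdots$ with
\begin{equation}\label{wait}
\max\{L(N_{i+1}),\ \beta_i\varphi(N_i+1)\}\le(\alpha+1/i)\,\varphi(N_{i+1}).
\end{equation}
Define
$$f(n)=\max\{L(n),\ \alpha\varphi(n),\ \beta_i\varphi(N_i+1)\}
\qquad\text{for }N_i<n\le N_{i+1}.$$
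Each of the three terms is a non-decreasing function of $n\in\mathbb N$, so $f$
is non-decreasing, and $f\ge L$.

The ratio $f/\varphi$ is at least $\alpha$ everywhere, and by \eqref{wait} it is
at most $\alpha+1/i$ at $N_{i+1}$. Its lower limit is therefore $\alpha$. The
same ratio is at least $\beta_i$ at $N_i+1$, and it is at most
$\max\{L/\varphi,\beta\}$ everywhere, because $\alpha,\beta_i\le\beta$ and
$\varphi$ is non-decreasing. Since $\beta_i\to\beta$, the second inequality in
\eqref{L} shows that its upper limit is $\beta$.
\end{proof}

\begin{proof}[Proof of the one-dimensional part of Theorem~\ref{main}]
Take $r$ from Lemma~\ref{rate}. Since $r(n)\to\infty$, every $x\in A(r)$
satisfies $\log R_n(x)/\log r(n)\to1$. Hence
$A(r)\subset E^\varphi_{\alpha,\beta}$, and Lemma~\ref{realize} gives
$\dim_{\rm H}E^\varphi_{\alpha,\beta}=1$.
\end{proof}

\end{document}
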